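\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Gnp}{G^{(k)}(n,p)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\own}{\operatorname{own}}
\newcommand{\cl}{\operatorname{cl}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Thresholds for Maker--Breaker games on random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ and $G$ be $k$-uniform hypergraphs. In the \emph{$H$-game on $G$}, Maker and Breaker take turns claiming edges of $G$, and Maker tries to claim a copy of $H$. Nenadov, Steger and Stojakovi\'c found the threshold for this game on the random graph, apart from the cases where $H$ is a forest or its $2$-density is determined only by triangles. We prove the corresponding theorem in every uniformity: the threshold is $n^{-1/m_k(H)}$ unless all minimal subhypergraphs attaining the $k$-density $m_k(H)$ belong to a finite list that depends only on $k$.

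When $m_k(H)>1$, it is enough that one of these subhypergraphs has at least $2k$ vertices, and there are no exceptions at all if Breaker claims $k$ edges per turn. We also determine the threshold for all complete hypergraphs, and for the $k$-uniform triangle, where it is smaller than $n^{-1/m_k(H)}$.
\end{abstract}

\section{Introduction}

For $k$-uniform hypergraphs (\emph{$k$-graphs}) $H$ and $G$ and a positive integer $b$, the \emph{$(1:b)$ $H$-game on $G$} is played by Maker and Breaker as follows. In each round Maker claims one free edge of $G$, and then Breaker claims up to $b$ free edges. Maker wins if she claims all edges of a copy of $H$, and Breaker wins otherwise. Extra edges never harm Breaker, so requiring him to claim exactly $b$ edges would not change the winner. We say that a player \emph{wins on $G$} if that player has a winning strategy, and when $b$ is not mentioned we mean $b=1$.

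This paper concerns the game on the \emph{random $k$-graph} $\Gnp$, in which each $k$-subset of $[n]$ is an edge with probability $p$, independently of all others. We write w.h.p.\ for `with probability $1-o(1)$ as $n\to\infty$'. A function $f(n)$ is a \emph{threshold} for the game if Breaker wins on $\Gnp$ w.h.p.\ when $p=o(f(n))$, and Maker wins w.h.p.\ when $p=\omega(f(n))$. It is a \emph{semi-sharp threshold} if there are constants $c,C>0$ with
\[
\lim_{n\to\infty}\Pr[\text{Maker wins on }\Gnp]=
\begin{cases}
0 & \text{if } p\le cf(n),\\
1 & \text{if } p\ge Cf(n).
\end{cases}
\]
In either definition, the assertion about Breaker is the \emph{$0$-statement} and the assertion about Maker is the \emph{$1$-statement}.

\begin{question}\label{q:main}
Let $H$ be a $k$-graph. What is the threshold for the $H$-game on $\Gnp$?
\end{question}

The known answers are expressed through two density parameters. We identify a $k$-graph $J$ with its edge set, and write $V(J)$ for the set of vertices covered by its edges, $v(J)=|V(J)|$ and $e(J)=|J|$. Set
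\[
m(G):=\max_{\emptyset\ne J\subseteq G}\frac{e(J)}{v(J)},\qquad
d_k(J):=\frac{e(J)-1}{v(J)-k},\qquad
m_k(H):=\max_{J\subseteq H,\ e(J)\ge2}d_k(J).
\]
A $k$-graph $F$ with at least two edges is \emph{strictly $k$-balanced} if $d_k(J)<d_k(F)$ for every $J\subsetneq F$ with at least two edges. A \emph{core} of $H$ is a strictly $k$-balanced $F\subseteq H$ with $d_k(F)=m_k(H)$. Every $k$-graph with at least two edges has a core.

Games on random graphs were introduced by Stojakovi\'c and Szab\'o~\cite{SS}, who showed that the triangle game has threshold $n^{-5/9}$. M\"uller and Stojakovi\'c~\cite{MS} proved that for each larger clique $K_t$ the threshold is $n^{-1/m_2(K_t)}$. The general result for graphs is due to Nenadov, Steger and Stojakovi\'c.

\begin{theorem}[\cite{NSS}]\label{thm:nss}
If a graph $H$ has a core with at least four vertices, then $n^{-1/m_2(H)}$ is a semi-sharp threshold for the $H$-game.
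\end{theorem}

For $k\ge3$, Kusch, Ru\'e, Spiegel and Szab\'o~\cite{KRSS} studied the biased game on the complete $k$-graph, extending work of Bednarska and \L uczak~\cite{BL}. On the random $k$-graph, one half of the answer comes from Ramsey theory. By strategy stealing, Maker wins on $G$ if every $2$-colouring of $G$ has a monochromatic copy of $H$. The theorems of Friedgut, R\"odl and Schacht~\cite{FRS} and of Conlon and Gowers~\cite{CG} therefore give the $1$-statement at $n^{-1/m_k(H)}$. One expects a matching $0$-statement, since below this probability most edges lie in no copy of a core of $H$.

To our knowledge, no such $0$-statement has been proved for $k\ge3$. It cannot be deduced from a colouring result: for the triangle, Maker wins well below the Ramsey threshold $n^{-1/2}$. Moreover, the weaker $0$-statement for the Ramsey property is itself delicate for hypergraphs. It holds for cliques~\cite{NPSS} but fails for some other $k$-graphs~\cite{GNPSST}; see~\cite{Conlon} for a recent survey.

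Our main theorem answers Question~\ref{q:main} in every uniformity, up to finitely many exceptional cores.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there exists $v_0=v_0(k)$ with the following property. If a $k$-graph $H$ has a core with at least $v_0$ vertices, then for every fixed $b\ge1$ the function $n^{-1/m_k(H)}$ is a semi-sharp threshold for the $(1:b)$ $H$-game.
\end{theorem}

A graph $H$ contains a cycle exactly when $m_2(H)>1$. Under the same condition on $m_k(H)$ we obtain an explicit bound.

\begin{theorem}\label{thm:dense}
Let $k\ge2$ and $b\ge1$, and let $H$ be a $k$-graph with $m_k(H)>1$. If $H$ has a core with at least $(1+1/b)k$ vertices, then $n^{-1/m_k(H)}$ is a semi-sharp threshold for the $(1:b)$ $H$-game.
\end{theorem}

The case $k=2$, $b=1$ is Theorem~\ref{thm:nss}. Since every core has at least $k+1$ vertices, for $b\ge k$ the theorem covers all $H$ with $m_k(H)>1$.

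Among small cores both kinds of behaviour occur. For complete $k$-graphs $K_t^{(k)}$, the graph triangle turns out to be the only exception.

\begin{theorem}\label{thm:cliques}
For all $t>k\ge3$ and every fixed $b\ge1$, the function $n^{-(t-k)/(\binom tk-1)}$ is a semi-sharp threshold for the $(1:b)$ $K_t^{(k)}$-game.
\end{theorem}

The exceptional behaviour of the triangle is inherited instead by the $k$-graph $T_k$ with three edges on $k+1$ vertices, for which $m_k(T_k)=2$.

\begin{theorem}\label{thm:triangle}
The $T_k$-game has threshold $n^{-5/7}$ for $k=3$, and $n^{-(k+1)/5}$ for $k\ge4$.
\end{theorem}

To prove the $0$-statements at $n^{-1/m_k(H)}$, we fix a core $F$ and reduce the problem to showing that Breaker wins the $F$-game on every $G$ with $m(G)\le m_k(F)$. Reductions of this type go back to R\"odl and Ruci\'nski~\cite{RR}. For graphs, the resulting deterministic problem is solved in~\cite{NSS} using forest decompositions and orientations. We let Breaker play in a matroid defined by a vertex count, chosen so that every copy of $F$ is dependent. This works for large $F$ unless $1/m_k(F)$ is an integer or slightly exceeds one, and in that range we combine a pairing with the Erd\H os--Selfridge criterion.

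\subsection*{Organisation}
Section~\ref{sec:general} contains the $1$-statement and the reduction. Theorems~\ref{thm:main} and~\ref{thm:dense} are proved in Section~\ref{sec:large}, and Theorems~\ref{thm:cliques} and~\ref{thm:triangle} in Section~\ref{sec:small}. Section~\ref{sec:conclusion} collects the thresholds in a table and describes the cases that are still open.

\section{General results}\label{sec:general}

We use three standard ways for Breaker to play. First, if the board is split into parts, he can follow a separate strategy on each part by always answering in the part where Maker has just played. Second, given disjoint pairs of edges, he can prevent Maker from claiming both edges of any pair. The third is the following criterion.

\begin{theorem}[Erd\H os and Selfridge~\cite{ES}]\label{thm:es}
If a family $\mathcal A$ of subsets of a finite board satisfies $\sum_{A\in\mathcal A}2^{-|A|}<1/2$, then in the $(1:1)$ game Breaker can prevent Maker from claiming any member of $\mathcal A$.
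\end{theorem}

\subsection{The $1$-statement}

Strategy stealing applies only when $b=1$. For general $b$ we use the random strategy of Bednarska and \L uczak~\cite{BL}; see also~\cite{KRSS,SS}.

\begin{lemma}\label{lem:one}
Let $H$ be a $k$-graph with $m_k(H)>1/k$. There exists $C>0$ such that, for every fixed $b$, if $p\ge Cbn^{-1/m_k(H)}$ then w.h.p.\ Maker wins the $(1:b)$ $H$-game on $\Gnp$.
\end{lemma}

\begin{proof}
Put $q=n^{-1/m_k(H)}$ and $N=\binom nk$, so that $Nq\to\infty$. Every non-empty $J\subseteq H$ satisfies $n^{v(J)}q^{e(J)}\ge n^kq$. Janson's inequality~\cite[Theorem~2.18]{JLR} therefore gives $\gamma=\gamma(H)>0$ such that $G^{(k)}(n,q/2)$ is $H$-free with probability at most $\exp(-\gamma Nq)$.

Call a $k$-graph \emph{robust} if it cannot be made $H$-free by deleting at most $\gamma Nq$ edges. If each edge of a non-robust $k$-graph is deleted with probability $1/2$, the result is $H$-free with probability at least $2^{-\gamma Nq}$. Hence $G^{(k)}(n,q)$ fails to be robust with probability at most $2^{\gamma Nq}\exp(-\gamma Nq)=o(1)$. W.h.p.\ it also has at most $M:=\lceil2Nq\rceil\le 3Nq$ edges.

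Let $C=\max\{12,144/\gamma\}$. We can generate $G^{(k)}(n,q)$ by keeping each edge of $G\sim\Gnp$ with probability $q/p$. As robustness is monotone, w.h.p.\ $G$ is such that $e(G)\ge Np/2$ and a uniformly random set of $M$ of its edges is robust with probability at least $1/2$. Fix such a $G$ and a strategy for Breaker.

Maker chooses a uniformly random sequence $x_1,\dots,x_M$ of distinct edges. In round $i$ she claims $x_i$ if it is free, and otherwise the first free edge in some fixed order. Given the earlier rounds, $x_i$ is uniform among at least $Np/4$ edges, of which Breaker owns at most $bM$. So the expected number of edges $x_i$ that she loses is at most $4bM^2/(Np)\le\gamma Nq/4$. With probability at least $3/4$ she loses at most $\gamma Nq$ of them, and so she wins with probability at least $1/4$. Thus Breaker has no winning strategy, and since the game is finite, Maker has one.
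\end{proof}

\subsection{Reduction to the game on sparse boards}\label{sec:reduction}

From now on $F$ denotes a strictly $k$-balanced $k$-graph with $v_F$ vertices and $e_F\ge3$ edges, and \emph{copy} means a copy of $F$. Define
\[
\mu:=\frac1{m_k(F)}=\frac{v_F-k}{e_F-1},\qquad
\alpha:=\frac1{e_F-1},\qquad
\rho(J):=v(J)-\mu e(J).
\]
All values of $\rho$ are integer multiples of $\alpha$. The condition $m(G)\le m_k(F)$ says that $\rho(J)\ge0$ for all $J\subseteq G$.

\begin{fact}\label{fact:rho}
Every non-empty $J\subseteq F$ has $\rho(J)\ge k-\mu$, with equality exactly when $e(J)=1$ or $J=F$. Two distinct edges of $F$ share fewer than $k-\mu$ vertices, and $\mu<k-1$.
\end{fact}

The first assertion restates that $F$ is strictly $k$-balanced, and the second is its case $e(J)=2$. The third follows from the second, because a matching with at least three edges is not strictly $k$-balanced.

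\begin{definition}[Steps and growth sequences]
A \emph{step} passes from a $k$-graph $G'$ to $G'\cup F'$, where $F'$ is a copy with at least one edge in $G'$ and at least one edge outside $G'$. The step is \emph{regular} if $V(F')\cap V(G')$ is a single edge $x\in F'\cap G'$, in which case it is \emph{attached at $x$}. Otherwise it is \emph{irregular}.

A \emph{growth sequence} is a sequence of copies $F_0,\dots,F_L$ such that, writing $G_i=F_0\cup\dots\cup F_i$, adding $F_i$ to $G_{i-1}$ is a step for each $i\in[L]$. We call it \emph{step $i$}.
\end{definition}

A step decreases $\rho$ by $|V(F')\cap V(G')|-\mu e(F'\cap G')-(k-\mu)$. So Fact~\ref{fact:rho} shows that
\begin{equation}\label{eq:steps}
\text{regular steps preserve $\rho$, and irregular steps decrease $\rho$ by at least $\alpha$.}
\end{equation}

Following~\cite{NPSS}, we call two edges \emph{equivalent in $G$} if every copy in $G$ contains both or neither of them. The edges added by a regular step are equivalent immediately after that step.

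\begin{lemma}\label{lem:pendant}
Suppose that $F'$ is added to $G'$ by a regular step attached at $x$, and let $N=F'\setminus\{x\}$. Every copy in $G'\cup F'$ that meets $N$ has the form $N\cup\{x'\}$, where $x'\in G'$ and $|x\cap x'|>k-\mu$.
\end{lemma}

\begin{proof}
Let $F''$ be such a copy, and put $N'=F''\cap N$ and $J=F''\setminus N$. Then $J\subseteq G'$, and $J\neq\emptyset$ because $|N|<e_F$. Let $w=|V(N')\setminus x|$. These $w$ vertices lie outside $V(G')$, so
\[
k-\mu=\rho(F'')\ge\rho(J)+w-\mu|N'|=\rho(J)+\rho(N'\cup\{x\})-(k-\mu).
\]
By Fact~\ref{fact:rho}, equality holds and $N'\cup\{x\}=F'$. Hence $J$ is a single edge $x'$ and $w=\mu|N|$. Equality also gives $V(N)\cap x\subseteq x'$. Finally, $|V(N)\cap x|=\rho(N)>k-\mu$, since $2\le|N|<e_F$.
\end{proof}

Call $G$ \emph{critical} for the $(1:b)$ $F$-game if Maker wins on $G$ but on no proper subhypergraph of $G$.

\begin{lemma}\label{lem:critical}
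If $G$ is critical, then the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{it:conn} From every non-empty $J\subsetneq G$ there is a step within $G$.
\item\label{it:equiv} No two distinct edges are equivalent in $G$.
\item\label{it:dens} If $\rho(G)\ge0$, then $m(G)\le m_k(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If \ref{it:conn} fails, then every copy lies in $J$ or in $G\setminus J$, and Breaker wins by playing separately on these parts. If \ref{it:equiv} fails, he pairs two equivalent edges and follows a winning strategy on the rest of $G$. By \ref{it:conn} and \eqref{eq:steps}, every non-empty $J\subseteq G$ has $\rho(J)\ge\rho(G)$, which gives \ref{it:dens}.
\end{proof}

We can now prove the reduction. Growth sequences are counted in a similar way in~\cite{NPSS,NS}. Instead of first bounding their length, we sum over all lengths, as is done for triangle sequences in~\cite{BHHLM}.

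\begin{lemma}\label{lem:reduction}
Suppose that Breaker wins the $(1:b)$ $F$-game on every $G$ with $m(G)\le m_k(F)$. Then there exists $c>0$ such that for $p\le cn^{-1/m_k(F)}$ he wins on $\Gnp$ w.h.p.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:critical}\ref{it:dens}, it is enough to show that w.h.p.\ $\Gnp$ contains no critical $G$ with $\rho(G)<0$.

Fix an order on the $k$-subsets of $[n]$. Call a growth sequence \emph{guided} if, for every regular step $i<L$, the copy $F_{i+1}$ contains one of the first two edges of $G_i\setminus G_{i-1}$. Every critical $G$ is the union of a guided sequence. Indeed, after a regular step $i$, Lemma~\ref{lem:critical}\ref{it:equiv} gives a copy containing exactly one of those two edges, and by Lemma~\ref{lem:pendant} this copy does not lie in $G_i$. At all other times we use Lemma~\ref{lem:critical}\ref{it:conn}.

If $\rho(G)<0$, truncate the sequence at the first $L$ with $\rho(G_L)<0$. Then $\rho(G_L)\le-\alpha$, and by \eqref{eq:steps} there are at most $D:=ke_F$ irregular steps. We count guided sequences with these two properties.

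Call step $i$ \emph{routine} if $i\ge2$ and steps $i-1$ and $i$ are both regular. At most $2D+1$ steps are not routine. Given the earlier copies, a routine step can be chosen in at most $2\,v_F!\,n^{v_F-k}$ ways. Any step with $w$ new vertices can be chosen in at most $v_F!\,(Lv_F)^{v_F}n^w$ ways. Summing over the positions of the non-routine steps and their numbers of new vertices, we find that at most
\[
C_1L^{C_1}(2\,v_F!)^Ln^u
\]
sequences have $L$ steps and $v(G_L)=u$, where $C_1$ depends only on $F$. For $c\le1$, each of them is present in $\Gnp$ with probability $p^{e(G_L)}\le c^Ln^{-u-\alpha}$. Take $c=1/(4\,v_F!)$. Since $u\le(L+1)v_F$, the expected number of sequences that are present is at most
\[
n^{-\alpha}\sum_{L\ge1}(L+1)v_F\,C_1L^{C_1}2^{-L}=o(1).\qedhere
\]
\end{proof}

\section{Hypergraphs with a large core}\label{sec:large}

In this section we verify the hypothesis of Lemma~\ref{lem:reduction} when $F$ is large. There are two strategies, and the choice between them depends on the fractional part of $\mu$.

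\subsection{Breaker's strategy in a count matroid}

We write $\rk$ for the rank function of a matroid, and refer to~\cite{Oxley} for basic facts. The next lemma is known: it is a biased form of Lehman's strategy~\cite{Lehman} for the switching game, see~\cite{BP}. We include the short argument.

\begin{lemma}\label{lem:lehman}
Suppose that a matroid satisfies $|Y|\le(b+1)\rk(Y)$ for every subset $Y$ of its ground set. In the $(1:b)$ game on the ground set, Breaker can ensure that Maker's set is independent.
\end{lemma}

\begin{proof}
By Edmonds' theorem~\cite{Edmonds}, the hypothesis implies that the ground set has a partition into independent sets $I_0,\dots,I_b$. Suppose that Maker claims $x\in I_0$. For each $i\ge1$ such that $I_i\cup\{x\}$ is dependent, this set contains a unique circuit, and Breaker claims an element of that circuit other than $x$. The free elements now form $b+1$ independent sets in the matroid obtained by contracting $x$, and we continue by induction.
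\end{proof}

\begin{proposition}\label{prop:matroid}
Let $\beta=b/(b+1)$, and suppose that positive integers $a$ and $A$ satisfy
\[
A-\beta\le a\mu<A\qquad\text{and}\qquad\beta v_F\ge Ak.
\]
Then Breaker wins the $(1:b)$ $F$-game on every $G$ with $m(G)\le m_k(F)$.
\end{proposition}

\begin{proof}
Give each edge $A$ \emph{tokens}, so that the set of tokens is $G\times[A]$. For a set $Y$ of tokens, let $v(Y)$ be the number of vertices covered by the underlying edges. Put
\[
\ell:=\max\{0,\ av_F-Ae_F+1\}\qquad\text{and}\qquad f(Y):=a\,v(Y)-\ell.
\]
The function $f$ is integer-valued, increasing and submodular. Hence the minimal non-empty sets $Y$ with $|Y|>f(Y)$ are the circuits of a matroid $\mathcal M$ on the tokens~\cite[Section~11.1]{Oxley}.

The tokens of any copy form a dependent set, because $Ae_F>av_F-\ell$. If $\ell>0$, then Fact~\ref{fact:rho} gives, for every non-empty $J\subsetneq F$,
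\[
a\,v(J)-Ae(J)=a\rho(J)-(A-a\mu)e(J)>a\rho(F)-(A-a\mu)e_F=\ell-1,
\]
and so $Ae(J)\le a\,v(J)-\ell$. Therefore
\begin{equation}\label{eq:spanning}
\text{if $\ell>0$, every circuit among the tokens of a copy covers all $v_F$ of its vertices.}
\end{equation}
Taking $J$ to be one edge shows that $\mathcal M$ has no loops when $\ell>0$, and this is clear when $\ell=0$.

We need a standard property of count matroids.

\begin{claim}\label{claim:connected}
If $|Q|\ge2$ and the restriction $\mathcal M|Q$ is connected, then $\rk(Q)=f(Q)$.
\end{claim}

\begin{proof}[Proof of claim]
Let $I$ be a basis of $Q$, and call a non-empty $R\subseteq I$ \emph{tight} if $|R|=f(R)$. For $x\in Q\setminus I$, let $R_x\cup\{x\}$ be its fundamental circuit, where $R_x\subseteq I$. Then
\[
|R_x|\le f(R_x)\le f(R_x\cup\{x\})\le|R_x|,
\]
so $R_x$ is tight and covers the vertices of $x$. If two tight sets $R,R'$ intersect, then
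\[
|R\cup R'|\ge f(R)+f(R')-f(R\cap R')\ge f(R\cup R'),
\]
so their union is tight.

Let $R$ be a maximal tight set. Each $R_x$ is contained in $R$ or disjoint from it. Thus $Q$ splits into a part spanned by $R$ and a part spanned by $I\setminus R$, and connectivity forces $R=I$. Hence $\rk(Q)=f(I)=f(Q)$.
\end{proof}

Identify each edge $x$ with its token $(x,A)$, and let $B$ be the set of all other tokens. Among the sets $X\subseteq G$ that maximise
\[
g(X):=|X|-(b+1)\rk(B\cup X),
\]
choose one that is minimal under inclusion, and put $S=B\cup X$. For $Y\subseteq G\setminus X$, the inequality $g(X\cup Y)\le g(X)$ says that $|Y|$ is at most $b+1$ times the rank of $Y$ in $\mathcal M/S$. Breaker ignores Maker's moves in $X$, and uses Lemma~\ref{lem:lehman} to keep her edges in $G\setminus X$ independent in $\mathcal M/S$.

Suppose that Maker nevertheless claims a copy, and let $\Gamma$ be a circuit among its tokens. If $\Gamma\setminus S$ were non-empty, it would be a set of Maker's edges that is dependent in $\mathcal M/S$. So $\Gamma\subseteq S$. Let $Q$ be the connected component of $\mathcal M|S$ containing $\Gamma$, and let $J$ be the set of edges that have a token in $Q$. We claim that
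\[
(b+1)\big(\rk(Q)-\rk(Q\cap B)\big)<e(J).
\]
If $X\cap Q=\emptyset$, the left side is zero. Otherwise, removing $X\cap Q$ from $S$ lowers the rank by exactly $\rk(Q)-\rk(Q\cap B)$, because $Q$ is a component. The inequality then follows from $g(X\setminus Q)<g(X)$ and $|X\cap Q|\le e(J)$.

We also have $\rk(Q\cap B)\le(A-1)e(J)$ and $e(J)\le v(J)/\mu$. So Claim~\ref{claim:connected} gives
\[
a\,v(J)-\ell<(A-\beta)\frac{v(J)}{\mu},
\qquad\text{that is,}\qquad
\Big(a-\frac{A-\beta}{\mu}\Big)v(J)<\ell.
\]
The coefficient of $v(J)$ is non-negative, so $\ell>0$. By \eqref{eq:spanning} we have $v(J)\ge v_F$, and the inequality remains true with $v_F$ in place of $v(J)$. Consequently
\[
A\,\frac{v_F-k}{\mu}=A(e_F-1)\le Ae_F-1=av_F-\ell<(A-\beta)\frac{v_F}{\mu}.
\]
This rearranges to $\beta v_F<Ak$, a contradiction.
\end{proof}

\subsection{Breaker's strategy when $\mu$ is close to an integer}

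If $\mu\ge1$ has a very small fractional part, then no suitable $a$ and $A$ exist. The following proposition covers this range.

\begin{proposition}\label{prop:integer}
Let $r=\lfloor\mu\rfloor$, and define the integer $j\ge0$ by $v_F=k+r(e_F-1)+j$. Suppose that $r\ge1$, that $j<2k^2$, and that $v_F$ is sufficiently large in terms of $k$. Then Breaker wins the $F$-game on every $G$ with $m(G)\le m_k(F)$.
\end{proposition}

Note that $\mu\ge1$ implies $v_F/k\le e_F\le v_F$. We first show that a critical counterexample would have size polynomial in $v_F$. The proof is a quantitative version of an argument from~\cite{NPSS,NS}.

\begin{lemma}\label{lem:size}
If $4\le e_F\le v_F$ and $G$ is critical with $\rho(G)\ge0$, then $v(G)\le2kv_F^3$.
\end{lemma}

\begin{proof}
We build a growth sequence with union $G$, writing $N_h=G_h\setminus G_{h-1}$. Suppose that $F_0,\dots,F_i$ have been chosen and $G_i\ne G$. If there is a regular step $h\le i$ such that two edges of $N_h$ are equivalent in $G_i$, \emph{select} the least such $h$ and two such edges. By Lemma~\ref{lem:critical}\ref{it:equiv}, some copy in $G$ contains exactly one of them. This copy does not lie in $G_i$, and we take it as $F_{i+1}$. If there is no such $h$, take any step.

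A regular step $h$ is \emph{fresh at time $i\ge h$} if none of its new vertices lies in $F_{h+1},\dots,F_i$. In that case $G_i$ arises from $G_i\setminus N_h$ by a regular step, so by Lemma~\ref{lem:pendant} all edges of $N_h$ are equivalent in $G_i$. In particular, no step is fresh at the end of the sequence.

An irregular step destroys the freshness of at most $v_F$ steps. A regular step attached at $x$ is itself fresh, and it destroys the freshness of step $h$ only if $x\in N_h$. Call a regular step \emph{idle} if it destroys the freshness of some step. Idle steps leave the number of fresh steps unchanged, and the other regular steps increase it by one.

We claim that no two consecutive steps are idle. Suppose that step $i+1$ is attached at $x\in N_h$, where $h$ is fresh at time $i$. Then some step was selected at time $i$, and it must be $h$, since $x$ is the only old edge of $F_{i+1}$. By Lemma~\ref{lem:pendant}, each copy created by step $i+1$ has exactly one old edge $x'$, and $|x\cap x'|>k-\mu$. Fact~\ref{fact:rho} gives $x'\notin N_h\setminus\{x\}$. So the $e_F-2\ge2$ edges of $N_h\setminus\{x\}$ are still equivalent in $G_{i+1}$. Inequivalent edges never become equivalent, so $h$ is selected again. If step $i+2$ is regular, it is therefore attached at an edge of $N_h$. As $h$ is no longer fresh, step $i+2$ is not idle.

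Let $d$ be the number of irregular steps. Then $d\le k(e_F-1)$ by \eqref{eq:steps}. At most $dv_F$ regular steps are not idle, so $L\le2d(v_F+1)+1$. Thus $v(G)\le(L+1)v_F\le2kv_F^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integer}]
Suppose for a contradiction that $G$ is critical and $m(G)\le m_k(F)$. By Lemma~\ref{lem:size}, $e(G)\le v(G)\le2kv_F^3$.

Every $J\subseteq G$ has $v(J)\ge re(J)$. By Hall's theorem there are pairwise disjoint $r$-sets $\own(x)\subseteq x$, one for each edge $x$. We say that $x$ \emph{owns} these vertices, and write $\own(J)=\bigcup_{x\in J}\own(x)$. For a vertex set $X$, call $J\subseteq G$ \emph{$X$-closed} if $V(J)\subseteq X\cup\own(J)$. Unions of $X$-closed sets are $X$-closed, and so are intersections, because each vertex has at most one owner. A copy $F'$ is $X(F')$-closed, where
\[
X(F'):=V(F')\setminus\own(F')\qquad\text{has size}\qquad s:=k-r+j\le3k^2.
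\]

\emph{Case 1: $j=0$.} Every $X(F')$-closed subset $J$ of a copy $F'$ has $\rho(J)\le s=k-\mu$. By Fact~\ref{fact:rho}, if $e(J)\ge2$ then $J=F'$. So $F'$ is the smallest $X(F')$-closed set containing any two of its edges, and is determined by these edges and $X(F')$. There are therefore at most $(2kv_F^3)^{k+2}<2^{e_F-1}$ copies, and Breaker wins by Theorem~\ref{thm:es}.

\emph{Case 2: $j\ge1$.} Form a digraph on the edges of $G$, with an arc $x\to y$ whenever $x\ne y$ and $x$ contains a vertex owned by $y$. Take a maximal family of disjoint directed cycles, allowing cycles of length two, and let $Z\subseteq G$ be the set of edges on them. The digraph is acyclic on $G\setminus Z$. On each chosen cycle $x_1\to x_2\to\cdots$, form the pairs $\{x_1,x_2\},\{x_3,x_4\},\dots$, leaving at most one edge unpaired. Breaker follows this pairing on $Z$.

Call a copy \emph{live} if it contains no pair. It remains to block the live copies by playing on $G\setminus Z$. Let $F'$ be live. If the successor $y$ of some $x\in F'\cap Z$ on its cycle is not in $F'$, then $y$ owns a vertex of $X(F')$. Hence there are at most $s$ such edges $x$. Every walk of three arcs along a chosen cycle visits both members of a pair, so from any edge of $F'\cap Z$ we reach such an $x$ within two arcs. It follows that $|F'\cap Z|\le3s$.

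Put $K=12k^3$. The \emph{remainder} $P:=F'\setminus Z$ has at least $e_F-3s$ edges, and it is $X$-closed for the set $X=X(F')\cup\own(F'\cap Z)$, which has at most $s+3sr\le K$ vertices.

Fix a set $X$ of at most $K$ vertices for which some remainder is $X$-closed, and let $U$ be the largest $X$-closed subset of $G\setminus Z$. Since $\mu|U|\le v(U)\le K+r|U|$ and $\mu-r=j/(e_F-1)$, we have
\[
|U|\le Ke_F.
\]
For $Y\subseteq U$, let $\cl(Y)\subseteq U$ be the smallest $X$-closed set containing $Y$. Put $T=\lceil(\log_2e_F)^2\rceil$.

\begin{claim}\label{claim:expand}
Let $P$ be an $X$-closed remainder, and let $W\subseteq P$ be $X$-closed with $|W|<3T$. Then at least $e_F/2$ edges $x\in P$ satisfy $|\cl(W\cup\{x\})|>|W|+12K$.
\end{claim}

\begin{proof}[Proof of claim]
Let $W_0=W$, and let $W_{i+1}$ consist of the edges $y\in P$ with $y\setminus\own(y)\subseteq X\cup\own(W_i)$. This sequence is increasing. The set $y\setminus\own(y)$ has $k-r\ge k-\mu$ vertices, so by Fact~\ref{fact:rho} it determines the edge $y\in P$. Hence $|W_{i+1}|\le(K+k|W_i|)^k$. It follows that $|W_{12K}|$ is at most a polynomial in $T$ depending only on $k$, and so $|P\setminus W_{12K}|\ge e_F/2$.

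Suppose that $x\in P$ and that $\cl(W\cup\{x\})\setminus W$ has at most $12K$ edges. These edges lie in $P$. By acyclicity, we can list them so that every arc between them points from a later edge to an earlier one. By induction, the $i$th edge of the list lies in $W_i$. Thus $x\in W_{12K}$.
\end{proof}

Choose $x_1,\dots,x_T\in U$ independently and uniformly at random, and fix an $X$-closed remainder $P$. Consider the sets $\cl(P\cap\{x_1,\dots,x_i\})$ as $i$ increases. While the current set has fewer than $3T$ edges, Claim~\ref{claim:expand} shows that the next term enlarges it by at least $12K$ with conditional probability at least $1/(2K)$. At most $\lceil T/(4K)\rceil$ such enlargements are needed to reach size $3T$. So by Chernoff's bound, with probability at least $1/2$ we have
\begin{equation}\label{eq:sample}
|\cl(P\cap\{x_1,\dots,x_T\})|\ge3T.
\end{equation}
There are at most $2^{Ke_F}$ possibilities for $P\subseteq U$. By the union bound, we can therefore fix $Ke_F+1$ sequences such that every $X$-closed remainder satisfies \eqref{eq:sample} for at least one of them. Let $\mathcal A_X$ consist of all sets $\cl(Y)$ of size at least $3T$, where $Y$ is a subset of the terms of one of these sequences. Every $X$-closed remainder contains a member of $\mathcal A_X$.

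Finally, let $\mathcal A=\bigcup_X\mathcal A_X$. Every live copy contains a member of $\mathcal A$, and for large $v_F$,
\[
\sum_{A\in\mathcal A}2^{-|A|}\le(2kv_F^3+1)^K(Ke_F+1)\,2^T\,2^{-3T}<\frac12.
\]
By Theorem~\ref{thm:es}, Breaker can block all members of $\mathcal A$ by playing on $G\setminus Z$. Together with the pairing on $Z$, this wins the game on $G$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:dense}}

In both proofs, $F$ is the core of $H$ given in the statement. It has at least three edges: in Theorem~\ref{thm:dense} because $m_k(F)>1$, and in Theorem~\ref{thm:main} because we may take $v_0>2k$. So $m_k(H)>1/k$ by Fact~\ref{fact:rho}, and Lemma~\ref{lem:one} gives the $1$-statements. A strategy that blocks $F$ also blocks $H$. It therefore remains to verify the hypothesis of Lemma~\ref{lem:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
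Take $A=1$ and $a=\lceil m_k(F)\rceil-1\ge1$. Then $a<m_k(F)\le2a$, so $1-\beta\le1/2\le a\mu<1$. The assumption on $v_F$ says that $\beta v_F\ge k$, and Proposition~\ref{prop:matroid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Increasing $b$ only helps Breaker, so let $b=1$. The case $\mu<1$ is covered by Theorem~\ref{thm:dense}. Suppose that $\mu\ge1$, and define $r$ and $j$ as in Proposition~\ref{prop:integer}. If $j<2k^2$, that proposition applies once $v_0$ is large enough.

Otherwise $\varphi:=\mu-r=j/(e_F-1)\ge2k^2/v_F$. Take $a=\lceil1/(2\varphi)\rceil$ and $A=ar+1$. Then $1/2\le a\varphi<1$, which gives $A-1/2\le a\mu<A$. Moreover $A\le ak<k/\varphi$, so $2Ak\le v_F$. Thus Proposition~\ref{prop:matroid} applies.
\end{proof}

\section{Cliques and triangles}\label{sec:small}

\subsection{Threshold when $H$ is a clique}

The \emph{link} of a vertex $u$ in a $k$-graph $G$ is the $(k-1)$-graph $\{x\setminus\{u\}:u\in x\in G\}$.

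\begin{lemma}\label{lem:link}
If $G$ is critical for the $K_t^{(k)}$-game, then Maker wins the $K_{t-1}^{(k-1)}$-game on the link of every vertex of $G$.
\end{lemma}

\begin{proof}
If Breaker wins on the link of $u$, he can block all cliques through $u$ by playing on the edges that contain $u$. By criticality, he also wins on the remaining edges.
\end{proof}

\begin{lemma}\label{lem:simplex}
Breaker wins the triangle game on every graph with at most nine edges other than $K_5^-$, the graph $K_5$ with an edge removed. For $r\ge3$, he wins the $K_{r+1}^{(r)}$-game on every $r$-graph with at most $(r+1)^2$ edges.
\end{lemma}

\begin{proof}
In a graph as in the first assertion, every non-empty subgraph $J$ has $e(J)\le2(v(J)-1)$. By Lemma~\ref{lem:lehman} applied to the graphic matroid, Breaker can keep Maker's graph acyclic.

For the second assertion we use induction on $r$. Suppose that a critical $r$-graph has at most $(r+1)^2$ edges. If it has at most $r+2$ vertices, all degrees are at most $\binom{r+1}{2}<r^2$. Otherwise some degree is at most $r(r+1)^2/(r+3)<r^2$. So some link has at most $r^2-1$ edges. Breaker wins on this link, by the first assertion if $r=3$ and by induction if $r\ge4$. This contradicts Lemma~\ref{lem:link}.
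\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
The clique $F=K_t^{(k)}$ is strictly $k$-balanced, with $m_k(F)=(\binom tk-1)/(t-k)$. By Lemmas~\ref{lem:one} and~\ref{lem:reduction}, it is enough to rule out a $k$-graph $G$ that is critical for $b=1$ and has $m(G)\le m_k(F)$. Such a $G$ has average degree at most $k\,m_k(F)$.

\emph{Case 1: $t\ge k+2$.} Some link has at most
\[
\frac{t}{t-k}\binom{t-1}{k-1}\le\frac{(t+1)t}{(t-k+2)(t-k+1)}\binom{t-1}{k-1}=\binom{t+1}{k-1}
\]
edges, where the inequality is equivalent to $(k-2)(t-k)\ge2$. By the Kruskal--Katona theorem~\cite{Katona,Kruskal}, a $(k-1)$-graph with at most $\binom{t+1}{k-1}$ edges contains at most $\binom{t+1}{t-1}$ copies of $K_{t-1}^{(k-1)}$. Each such copy has $\binom{t-1}{k-1}\ge\binom{t-1}2$ edges, and $\binom{t+1}2<2^{\binom{t-1}2-1}$ for $t\ge5$. So Breaker wins on this link by Theorem~\ref{thm:es}, contradicting Lemma~\ref{lem:link}.

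\emph{Case 2: $t=k+1$ and $k\ge4$.} Some link has at most $k^2$ edges, which contradicts Lemmas~\ref{lem:link} and~\ref{lem:simplex}.

\emph{Case 3: $t=4$ and $k=3$.} The average degree is at most $9$, so Lemmas~\ref{lem:link} and~\ref{lem:simplex} show that every link is $K_5^-$. Let $S(u)$ consist of $u$ and the five vertices of its link. The three vertices $y_1,y_2,y_3$ of degree four in this link satisfy $S(y_i)=S(u)$. Let $z$ be one of the other two vertices. Its link contains $u,y_1,y_2,y_3$ and a fifth vertex, which is adjacent there to some $y_i$ and so lies in $S(y_i)$. Hence $S(z)=S(u)$ as well.

By Lemma~\ref{lem:critical}\ref{it:conn}, it follows that $V(G)=S(u)$. All degrees equal $9$, so $G$ is $K_6^{(3)}$ with two disjoint edges removed. Every edge of $G$ then lies in exactly two copies, so any $q$ copies cover at least $2q$ edges. By Hall's theorem we can choose disjoint pairs of edges, one pair inside each copy, and Breaker wins by pairing.
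\end{proof}

\subsection{Threshold when $H$ is a triangle}

Here $F=T_k$, so $\mu=\alpha=1/2$. Let $\delta=7/5$ if $k=3$, and $\delta=5/(k+1)$ if $k\ge4$.

\begin{lemma}\label{lem:triangle}
Every $G$ that is critical for the $T_k$-game satisfies $e(G)\ge\delta\,v(G)$.
\end{lemma}

\begin{proof}
Maker needs three edges, so $e(G)\ge5$. Take a growth sequence with union $G$. Its last step is irregular, by Lemmas~\ref{lem:pendant} and~\ref{lem:critical}\ref{it:equiv}. Hence $\rho(G)\le k-1$, that is,
\[
e(G)\ge2(v(G)-k)+2.
\]
If $k\ge4$, then either $v(G)=k+1$ and we are done, or $e(G)/v(G)\ge6/(k+2)\ge\delta$.

For $k=3$, it remains to exclude $(v(G),e(G))=(5,6)$ and $(6,8)$. In both cases $\rho(G)=2$, so only the last step is irregular, and it adds one edge $x$ and no vertices. By Lemma~\ref{lem:pendant}, the only copies in $G\setminus\{x\}$ are those of the sequence. Every vertex of $T_3$ has degree at least two, so the edges at a vertex of degree two in $G$ would be equivalent. Therefore $x$ contains every vertex of degree two in $G\setminus\{x\}$.

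If $v(G)=5$, then $G\setminus\{x\}$ consists of copies on the vertex sets $1234$ and $1235$, say, and $x$ is the only edge containing both $4$ and $5$. So $G$ contains no $K_4^{(3)}$, and any two edges lie in at most one copy. Breaker can limit Maker to three moves, and after her second move he blocks the only possible threat. This is a contradiction.

If $v(G)=6$, then $G\setminus\{x\}$ consists of three copies. If they share an edge $123$, then $x=456$ lies in no copy, contradicting Lemma~\ref{lem:critical}\ref{it:conn}. Otherwise we may label their vertex sets as $1235$, $1234$ and $1246$, and $x$ is the only edge containing both $5$ and $6$. A copy through $x$ must also contain edges $5uw$ and $6uw$ for some $u,w$, which forces $\{u,w\}=\{1,2\}$. So $G$ has exactly four copies. They cover all eight edges, and any two share at most one edge. Hence any $q$ of them cover at least $2q$ edges, and Hall's theorem gives a winning pairing for Breaker.
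\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
For $k\ge4$, let $G^*$ consist of five edges inside a set of $k+1$ vertices. Maker claims three of them and wins. For $k=3$, let $G^*$ consist of two copies of $K_4^{(3)}$ sharing an edge. Maker claims the shared edge, and then two further edges of a clique in which Breaker did not answer. In both cases $m(G^*)=\delta$. By the usual second moment argument (see~\cite[Chapter~3]{JLR}), $\Gnp$ contains $G^*$ w.h.p.\ when $p=\omega(n^{-1/\delta})$.

For the $0$-statement, consider a critical $G$. If $e(G)\le13$, then $e(G)\ge\delta v(G)$ by Lemma~\ref{lem:triangle}. Otherwise, since each step adds at most two edges, a growth sequence for $G$ has some $G_i$ with $12$ or $13$ edges. By \eqref{eq:steps}, $v(G_i)\le k+(e(G_i)-1)/2$, so $e(G_i)/v(G_i)\ge24/(2k+11)\ge\delta$. Thus every board on which Maker wins contains one of finitely many $k$-graphs $J$ with $e(J)\ge\delta v(J)$. When $p=o(n^{-1/\delta})$, the expected number of copies of each of these is $o(1)$.
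\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have located the threshold for the $H$-game on $\Gnp$ whenever $H$ has a core outside a finite list. Table~\ref{tab:results} summarises the thresholds discussed in this paper.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lllll@{}}
\toprule
$k$ & $H$ & Bias $b$ & Threshold & Reference\\
\midrule
$2$ & a core on at least $4$ vertices & $1$ & $n^{-1/m_2(H)}$ & \cite{NSS}\\
$2$ & $K_3$ & $1$ & $n^{-5/9}$ & \cite{SS}\\
\midrule
$\ge2$ & a core on at least $v_0(k)$ vertices & $\ge1$ & $n^{-1/m_k(H)}$ & Theorem~\ref{thm:main}\\
$\ge2$ & $m_k(H)>1$, a core on at least $2k$ vertices & $\ge1$ & $n^{-1/m_k(H)}$ & Theorem~\ref{thm:dense}\\
$\ge2$ & $m_k(H)>1$ & $\ge k$ & $n^{-1/m_k(H)}$ & Theorem~\ref{thm:dense}\\
$\ge3$ & $K_t^{(k)}$, $t>k$ & $\ge1$ & $n^{-1/m_k(H)}$ & Theorem~\ref{thm:cliques}\\
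$3$ & $T_3$ & $1$ & $n^{-5/7}$ & Theorem~\ref{thm:triangle}\\
$\ge4$ & $T_k$ & $1$ & $n^{-(k+1)/5}$ & Theorem~\ref{thm:triangle}\\
\bottomrule
\end{tabular}
\caption{Thresholds for the $(1:b)$ $H$-game. Those of the form $n^{-1/m_k(H)}$ are semi-sharp.}
\label{tab:results}
\end{table}

For $b=1$, the bound $2k$ in Theorem~\ref{thm:dense} cannot be replaced by $k+o(k)$. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} showed that for every large $h$ there is a graph with $h$ vertices and at most $21h$ edges on which Maker can claim a Hamilton cycle. Take $h=\lfloor k/21\rfloor$, and add the same $k-2$ new vertices to every edge of this graph and to every edge of $C_h$. The cycle becomes a strictly $k$-balanced $F$ with $k+h-2$ vertices and $m_k(F)>1$. The board becomes a $k$-graph $G$ with at most $k$ edges, so $m(G)\le1$. Hence Maker already wins the $F$-game w.h.p.\ when $p=\omega(1/n)$.

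\begin{question}
What is the best constant that can replace $2$ in the bound $2k$ when $k$ is large?
\end{question}

Question~\ref{q:main} remains open in general when all cores of $H$ are small. This is already so for graphs, where the threshold can depend on the part of $H$ outside its triangles~\cite{NSS}. We have made no attempt to optimise $v_0(k)$, and it would be interesting to know whether it can be taken to be polynomial in $k$. Finally, we do not know whether the thresholds in Theorems~\ref{thm:main}--\ref{thm:cliques} are sharp, that is, whether the constants $c$ and $C$ can be taken arbitrarily close to each other.

\end{document}
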